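# The light mass Galileon has a stable de Sitter attractor: global phase space and nonlinear stability without symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the late-time behaviour of the light mass Galileon, a cubic Galileon with a potential, coupled to gravity and dust. A recent phase space analysis concluded that this model has no stable accelerating attractor. We prove that it has one for the cosh potential and for a general class of single-well potentials, at every value of the Galileon coupling. A Lyapunov function shows that each expanding flat FLRW solution either reaches the boundary of the ghost-free, gradient-stable region in finite time or converges to de Sitter space. We give an explicit basin of attraction. Every solution of the second kind is stable in the full nonlinear theory: small perturbations on a three-torus, with no symmetry, are future geodesically complete and approach de Sitter space exponentially. The proof uses a modified Weyl tensor, which makes the field equations symmetric hyperbolic without a weak coupling assumption. For the generalized cosh and linear potentials, no regular FLRW solution expands forever while remaining gradient-stable.

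## I. Introduction

Galileon theories have derivative self-interactions but second order field equations [1,2]. The light mass Galileon (LMG) keeps only the cubic interaction and adds a potential [3]. Shahalam [4] compared it with quintessence for three potentials, classified all the LMG critical points found as saddles, and suggested that stable acceleration may require higher order Galileon terms.

Earlier work points the other way. Leon and Saridakis [5] found the same stable late-time points as in quintessence. De Arcia *et al.* found an additional phantom attractor in vacuum [6], and a non-hyperbolic de Sitter point that they identified numerically as a local attractor [7]. Ohashi and Tsujikawa [8] observed numerically that the cubic term can make the sound speed imaginary, or the equations singular, before the field settles. Local attraction within FLRW is therefore expected. It does not determine which solutions reach the attractor, or whether they survive nonlinear inhomogeneous perturbations.

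In general relativity, nonlinear future stability was proved by Friedrich [9] for de Sitter space, by Ringström [10] for a canonical scalar near a positive minimum, and by Hadžić and Speck [11] for dust with a cosmological constant. These theorems do not cover the Galileon, which changes the principal part of the equations and spoils strong hyperbolicity in generalized harmonic gauge [12]. Kovács [13] and Kovács and Reall [14] found well-posed formulations (see also [15]), but their results are local in time and assume weak coupling. We know of no earlier global stability theorem without symmetry for a self-gravitating cubic Galileon.

This paper establishes three results.

- The Einstein–Galileon–dust equations reduce to a symmetric hyperbolic system, with no smallness condition on the Galileon term (Theorem 1).
- For single-well potentials, every expanding FLRW solution that stays ghost-free and gradient-stable converges to de Sitter space. This includes an explicit unbounded set of initial data (Theorem 2).
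- All these solutions are nonlinearly stable to the future, without symmetry (Theorem 3).

Several ingredients come from earlier work. The elimination of the Ricci tensor and the acoustic metric are due to Deffayet *et al.* [16]. Our modified curvature is a nonlinear counterpart of the linear demixing of Babichev and Esposito-Farèse [17]. The comoving frame reduction follows Friedrich [18]. Reula [19] and Alho *et al.* [20] combined such reductions with eigenvalue estimates in general relativity. Gradient stability was used as a source of monotonicity in the no-go theorems of Ref. [21].

Section II constructs the autonomous system. Section III treats its homogeneous orbits, its de Sitter point and nonlinear stability. Section IV discusses the implications, and Section V concludes.

## II. Basic equations and autonomous system

### A. Field equations

We set $M_{\rm pl}=1$ and use signature $(-+++)$. The action is that of Ref. [4],

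$$
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2(1+\delta\,\Box\phi)-V(\phi)\right]+S_m ,
$$

with $V$ smooth. The matter is dust of density $\rho\ge0$ and unit velocity $U$. Define

$$
v_a=\nabla_a\phi,\qquad \Phi_{ab}=\nabla_a\nabla_b\phi,\qquad S_{ab}=v_av_b-\tfrac12(v\cdot v)g_{ab}.
$$

The field equations are

$$
R_{ab}=v_av_b+Vg_{ab}+\rho\left(U_aU_b+\tfrac12g_{ab}\right)+\delta\left[S_{ab}\Box\phi-2v_{(a}\Phi_{b)c}v^c\right],\tag{1}
$$

$$
\Box\phi-V'+\delta\left[(\Box\phi)^2-\Phi_{ab}\Phi^{ab}-R_{ab}v^av^b\right]=0,\tag{2}
$$

$$
\nabla_UU=0,\qquad \nabla_a(\rho U^a)=0.\tag{3}
$$

Substituting (1) into (2) gives $F=0$, where

$$
\begin{aligned}
F={}&\Box\phi-V'+\delta\left[(\Box\phi)^2-\Phi_{ab}\Phi^{ab}\right]
-\delta\left[(v\cdot v)^2+\left(V+\tfrac12\rho\right)(v\cdot v)+\rho\,(U\cdot v)^2\right]\\
&-\delta^2(v\cdot v)\left[\tfrac12(v\cdot v)\Box\phi-2\Phi_{ab}v^av^b\right].
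\end{aligned}\tag{4}
$$

The acoustic metric is

$$
Z^{ab}=\frac{\partial F}{\partial\Phi_{ab}}=\left[1+2\delta\Box\phi-\tfrac12\delta^2(v\cdot v)^2\right]g^{ab}-2\delta\Phi^{ab}+2\delta^2(v\cdot v)v^av^b.\tag{5}
$$

### B. A modified Weyl tensor

Since (1) contains $\Phi$, the Bianchi equations for the ordinary Weyl tensor contain third derivatives of $\phi$. These can be removed. For symmetric tensors write

$$
(A\odot B)_{abcd}=A_{ac}B_{bd}+A_{bd}B_{ac}-A_{ad}B_{bc}-A_{bc}B_{ad}.
$$

Using $S^a{}_a=-v\cdot v$, we find

$$
g^{ac}(S\odot\Phi)_{abcd}=S_{bd}\Box\phi-2v_{(b}\Phi_{d)c}v^c ,
$$

which is exactly the bracket in (1). Equation (1) is therefore equivalent to

$$
{\rm Riem}=W+g\odot P+\delta\,S\odot\Phi ,\tag{6}
$$

where $W$ is trace-free with the symmetries of a Weyl tensor, and

$$
P_{ab}=\tfrac12(v_av_b+\rho U_aU_b)+\tfrac1{12}(2V+2\rho-v\cdot v)g_{ab}.
$$

Insert (6) into $\nabla_{[e}R_{ab]cd}=0$. In each term of $S\odot\Phi$, the factor $\Phi$ carries exactly one of the indices $a,b$. Its derivatives therefore occur only in the combination

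$$
2\nabla_{[e}\Phi_{b]d}=-R^f{}_{deb}v_f ,
$$

which is algebraic by (6). Contracting on $e$ and $c$ gives

$$
\nabla^cW_{abcd}=j_{abd}.\tag{7}
$$

The source $j$ is a function of $(W,\Phi,v,\phi,\rho,U,\nabla U)$ plus terms linear in $\nabla\rho$, whose coefficients involve only $g$ and $U$. **It contains no derivative of $\Phi$.**

### C. The autonomous system

Take comoving coordinates $(t,x^k)$ on $[0,T]\times\mathbb T^3$ with $U=\partial_t$. Choose an orthonormal frame with $e_0=U$ and $\nabla_Ue_a=0$. Indices $a,b,c,d$ run from 0 to 3, and $i,j,k,l,m$ from 1 to 3. Write $e_a=e_a^\mu\partial_\mu$. The components $e_i^0$ need not vanish, so the dust may rotate. Put

$$
\nabla_{e_a}e_c=\omega_a{}^d{}_c\,e_d,\qquad k_{ij}=\omega_{ij0},\qquad C_{ab}{}^d=\omega_a{}^d{}_b-\omega_b{}^d{}_a,\qquad \pi_{ac}=e_a(v_c).
$$

Then $\omega_{0ab}=0$ and $[e_a,e_b]=C_{ab}{}^de_d$. The tensor $W$ is determined by the symmetric trace-free tensors $E_{ij}=W_{i0j0}$ and $B_{ij}=\frac12\varepsilon_{ikl}W_{klj0}$. Our unknown is

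$$
w=(Y,\pi_{ac},E_{ij},B_{ij}),\qquad Y=(e_i^\mu,\omega_{iab},\rho,\phi,v_a).
$$

We regard $\Phi_{ac}$ as the symmetric part of $\pi_{ac}-\omega_a{}^d{}_cv_d$. Equations (4)–(6) then define $F$, $Z$ and $R_{abcd}$ as functions of $w$.

Every solution of (1)–(3) satisfies the transport equations

$$
\begin{aligned}
&\partial_te_i^\mu=-k_{ij}e_j^\mu,&&\partial_t\omega_{iab}=-k_{ij}\omega_{jab}+R_{ab0i},&&\partial_t\rho=-k_{ii}\rho,\\
&\partial_t\phi=v_0,&&\partial_tv_0=\pi_{00}+F,&&\partial_tv_i=\pi_{i0}-k_{ij}v_j .
\end{aligned}\tag{8}
$$

The term $F$ vanishes on solutions. We add it to remove a spurious zero eigenvalue.

Commuting $e_0$ and $e_j$ on $v_c$ gives

$$
\partial_t\pi_{jc}-e_j\pi_{0c}=-k_{jl}\pi_{lc}.\tag{9}
$$

Next apply $e_c$ to $F=0$ and use $\pi_{cb}=\pi_{bc}+C_{cb}{}^dv_d$. With subscripts on $F$ denoting partial derivatives, this gives

$$
\begin{aligned}
&Z^{ab}\left[e_a\pi_{bc}+v_d\,e_aC_{cb}{}^d+C_{cb}{}^d\pi_{ad}+C_{ca}{}^d\pi_{db}\right]\\
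&\qquad+F_\phi v_c+F_{v_d}\pi_{cd}+F_\omega\cdot e_c\omega+F_\rho\,e_c\rho=0 .
\end{aligned}\tag{10}
$$

After eliminating $e_0\omega$, $e_0\rho$ and $e_0\pi_{jc}$ by (8) and (9), it takes the form

$$
-Z^{00}\partial_t\pi_{0c}-2Z^{0i}e_i\pi_{0c}-Z^{ij}e_i\pi_{jc}-N^i_c(w)\cdot e_iY=f_c(w).\tag{11}
$$

Finally, take the symmetric trace-free parts of the components $j_{i0j}$ and $\frac12\varepsilon_{ikl}j_{klj}$ of (7). The $\nabla\rho$ terms drop out, because no nonzero rotation-equivariant linear map sends a scalar or a vector to a symmetric trace-free tensor. Hence

$$
\partial_tE-{\rm curl}\,B=f_E(w),\qquad \partial_tB+{\rm curl}\,E=f_B(w),\tag{12}
$$

where $({\rm curl}\,B)_{ij}=\varepsilon_{kl(i}\,e_kB_{j)l}$. Equations (8), (9), (11) and (12) form our autonomous system.

### D. Hyperbolicity and constraints

Let $\xi_a=e_a^0$, so that $\xi_0=1$. Let $\mathcal O$ be the open set of values of $w$ for which

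$$
\xi_i\xi_i<1,\qquad Z^{ab}\xi_a\xi_b<0,\qquad (Z^{ij})>0 .
$$

Thus the slices are spacelike for both metrics, and the dust moves inside the acoustic cone.

On $\mathcal O$ define $\nu_{jc}$ by $Z^{ij}\nu_{jc}=N_c^i$. Let $Q(w)$ be the invertible linear map that replaces $d\pi_{jc}$ by $d\pi_{jc}+\nu_{jc}\cdot dY$ and fixes the other components of $dw$. Add $\nu_{jc}\cdot(8)$ to (9) and multiply by $Z^{lj}$. The principal part of the system becomes $\mathcal A^aQ\,e_aw$.

The matrices $\mathcal A^a$ are block diagonal and symmetric. For (8) this is immediate. For (12) it holds because the symbol of curl is antisymmetric. On $(\pi_{0c},\pi_{jc})$ the blocks are

$$
\mathcal A^0=\begin{pmatrix}-Z^{00}&0\\0&Z^{lj}\end{pmatrix},\qquad
\mathcal A^i=\begin{pmatrix}-2Z^{0i}&-Z^{ij}\\-Z^{li}&0\end{pmatrix}.
$$

On a vector $(p_0,p_j)$ in this block, the quadratic form of $\mathcal A^a\xi_a$ is

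$$
Z^{ij}(p_i-\xi_ip_0)(p_j-\xi_jp_0)-Z^{ab}\xi_a\xi_b\,p_0^2 .
$$

On the $(E,B)$ block it is at least $(1-\sqrt{\xi_i\xi_i})(|E|^2+|B|^2)$. Both forms are positive definite on $\mathcal O$. The matrices $A^\mu=Q^T\mathcal A^aQ\,e_a^\mu$ are therefore symmetric, with $A^0>0$, and the system reads

$$
\partial_tw+M^k(w)\partial_kw=f(w),\qquad M^k=(A^0)^{-1}A^k.\tag{13}
$$

We use the following standard facts about symmetric hyperbolic systems in $d$ space dimensions [22]. Smooth data have a unique local smooth solution, with finite propagation speed. The existence time is controlled by an $H^s$ norm, $s>d/2+1$, and a compact set containing the values of the data. The solution continues while it is bounded in $C^1$ with values in a compact subset of the hyperbolicity domain. On compact time intervals it depends continuously on the data and coefficients.

To propagate the constraints we need persistence of analyticity. This is a known property (see [23]), and we include a proof based on Garabedian's complexification [24].

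**Lemma 1.** *If the coefficients of (13) are analytic, a smooth solution on $[0,T]\times\mathbb T^3$ with values in $\mathcal O$ and analytic initial data is analytic.*

*Proof.* Suppose $w(t_0)$ is analytic, and extend it holomorphically to $\zeta=x+i\sigma$. Let $w_6$ be its Taylor polynomial of degree six in $\sigma$. On a small fixed strip, $w_6$ is bounded in $C^6$ uniformly in $t_0$. Take a cutoff $\chi$ equal to 1 on the unit ball. For small $r$, the data $w_6+\chi(\sigma/r)(w-w_6)$ are holomorphic for $|\sigma|<r$, and they tend to $w_6$ in $C^6$ as $r\to0$. Evolve them by

$$
A\,\partial_t\hat w+K^k\partial_{\zeta^k}\hat w+(K^k)^\dagger\partial_{\bar\zeta^k}\hat w=Af(\hat w),
$$

where $A=A^0({\rm Re}\,\hat w)$ and $K^k=AM^k(\hat w)$. This system is symmetric hyperbolic in $(x,\sigma)$. It has a smooth solution on a smaller fixed strip for a time $\tau$ independent of $r$ and $t_0$.

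The derivatives $\partial_{\bar\zeta}\hat w$ obey a linear homogeneous system with the same principal part, whose speed in the $\sigma$ directions is $O(|{\rm Im}\,\hat w|)$. As long as they vanish on $\sigma=0$, the restriction of $\hat w$ solves (13), and so equals $w$ by the energy estimate with coefficients $A^\mu(w)$. The speed is then at most $c|\sigma|$, and $\hat w$ is holomorphic for $|\sigma|<re^{-c(t-t_0)}$.

This property is closed in time, and it is open by finite propagation speed. It therefore lasts for the time $\tau$. Iterating, each $w(t)$ is analytic. The Cauchy–Kovalevskaya theorem and uniqueness give joint analyticity in $(t,x)$. ∎

Initial data for (1)–(3) consist of the induced metric $h$, the second fundamental form, $\phi$, its derivative along the unit normal $n$, and $(\rho,U)$. The constraints are

$$
\mathcal C_b\equiv n^a\left(R_{ab}-\tfrac12Rg_{ab}-T^\phi_{ab}\right)=\rho\,(n\cdot U)U_b ,\tag{14}
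$$

where $T^\phi$ is the scalar stress tensor. The component $\Phi_{nn}$ cancels in $\mathcal C_b$, which thus depends only on the first four data. We call smooth data *admissible* if they satisfy (14) and either $\rho>0$, or $\rho\equiv0$ and $U=n$.

The function $F$ is affine in $\Phi_{nn}$, with coefficient $Z^{ab}n_an_b$. When this is nonzero, $F=0$ determines $\Phi$. Equation (1) and the Gauss–Codazzi equations then determine the curvature. We fix the initial frame by applying Gram–Schmidt to $(U,\partial_1,\partial_2,\partial_3)$. In this way $w(0)$ is a smooth function of the data and their first two spatial derivatives.

**Theorem 1.** *For every $\delta$, the system (13) is symmetric hyperbolic on $\mathcal O$. Let $w$ be a smooth solution on $[0,T]\times\mathbb T^3$, with values in $\mathcal O$, arising from admissible data. Then $g^{-1}=-e_0\otimes e_0+e_i\otimes e_i$, $\phi$, $\rho$ and $U=e_0$ solve (1)–(3), and all components of $w$ have their geometric meaning.*

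*Proof.* Hyperbolicity was shown above. The frame stays nondegenerate because it obeys the linear equation in (8).

Suppose first that $V$ and the data are analytic. In Gaussian normal coordinates, the spatial components of (1), together with $F=0$ and (3), form a Cauchy–Kovalevskaya system for $(h,\phi,\rho,U)$. Solve it near the initial slice, and let $\mathcal R_{ab}$ be the left side of (1) minus its right side. Diffeomorphism invariance of the action gives

$$
\nabla^a\left(\mathcal R_{ab}-\tfrac12g_{ab}\mathcal R^c{}_c\right)=\delta\,v_b\,\mathcal R_{cd}v^cv^d .
$$

Since $\mathcal R_{ij}=0$, this is a linear homogeneous Cauchy–Kovalevskaya system for $\mathcal R_{0b}$. Its data vanish by (14), so $\mathcal R_{ab}=0$.

In the comoving gauge this solution satisfies (13), and hence equals $w$ near $t=0$. The identities asserted in the theorem therefore hold near $t=0$. They are analytic by Lemma 1, so they hold on $[0,T]$.

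For smooth data with $\rho>0$, approximate the first four data by trigonometric polynomials, and $V$ locally by polynomials, in $C^\infty$. The covector $\mathcal C_b$ stays timelike, so (14) defines analytic $\rho$ and $U$ converging to the given ones. By continuous dependence, the corresponding solutions converge smoothly to $w$ on $[0,T]$, and the identities pass to the limit.

If $\rho\equiv0$, replace $(V,\rho)$ by $(V-\eta,\eta)$ with $\eta>0$ constant and $U=n$. This preserves (14), and we let $\eta\to0$. ∎

## III. Phase space analysis: the de Sitter point and its stability

### A. Homogeneous orbits

Let $\delta\neq0$ and consider flat FLRW solutions. Write

$$
u=\dot\phi,\qquad b=\delta Hu=-\epsilon/6,\qquad q=\delta^2u^4,\qquad r=\delta^2u^2\rho ,
$$

where $\epsilon$ is the variable of Ref. [4]. The field equations reduce to $\dot\rho=-3H\rho$ and

$$
3H^2=\rho+\rho_\phi,\qquad \rho_\phi=V+\tfrac12u^2(1-6b),\tag{15}
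$$

$$
2\dot H=-\rho-u^2(1-3b+\delta\dot u),\tag{16}
$$

$$
\dot J+3HJ=-V',\qquad J=u(1-3b).\tag{17}
$$

The acoustic metric is ${\rm diag}(-D,G,G,G)$, with

$$
D=1-6b+\tfrac32q,\qquad G=1-4b-\tfrac12q-2\delta\dot u .\tag{18}
$$

The conditions $D>0$ and $G>0$ exclude scalar ghosts and gradient instabilities, and $c_s^2=G/D$. We call a state satisfying both *hyperbolic*. These are exactly the FLRW states in $\mathcal O$.

Eliminating $\dot H$ between (16) and (17) gives

$$
D\,\delta\dot u=-3b+9b^2-\tfrac32q(1-3b)-\tfrac32r-\delta V',\tag{19}
$$

and consequently

$$
DG=1-4b+6b^2+q\left(4-12b-\tfrac34q\right)+3r+2\delta V',\tag{20}
$$

$$
D(1-3b+\delta\dot u)=1-12b+27b^2-\tfrac32r-\delta V'.\tag{21}
$$

The Galileon can violate the null energy condition, so $H$ need not decrease. However, (16) and (18) give the exact identity

$$
L=H+\frac5{12}\delta u^3,\qquad \dot L=-\frac\rho2-\frac{u^2}8\left(1+3G+\frac32q\right).\tag{22}
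$$

Thus $L$ is nonincreasing on gradient-stable solutions, for any potential.

**Lemma 2.** *If $H>0$ and $G\ge0$ on $[0,\infty)$, then $u\to0$, $\rho\to0$, $H$ converges, and $\int_t^{t+1}V'(\phi)\,dt'\to0$.*

*Proof.* If $L$ became negative, it would stay negative, and $H>0$ would give $\frac5{12}|\delta u^3|>|L|$. Then $\dot L\le-\frac3{16}\delta^2u^6\le-L^2$, which forces blow-up in finite time. Hence $L\ge0$.

By (22), $L$ converges and $\rho$, $u^2$, $u^6$ and $u^2G$ are integrable. So is $|u|^3\le u^2+u^6$. From (18),

$$
\tfrac23\delta\,\frac{d}{dt}u^3=u^2-u^2G-4\delta u^3\left(L-\tfrac5{12}\delta u^3\right)-\tfrac12\delta^2u^6 .
$$

The right side is integrable, so $u$ converges, necessarily to zero. It follows that $H$ converges and $J\to0$. The density is monotone and integrable, so $\rho\to0$. Integrating (17) over $[t,t+1]$ proves the last claim. ∎

Call $V$ a *single well* if $V\to\infty$ as $|\phi|\to\infty$ and it has exactly one critical point $\phi_*$, with

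$$
V(\phi_*)=3H_*^2>0,\qquad V''(\phi_*)=m^2>0 .
$$

We take $H_*>0$.

**Theorem 2.** *Let $V$ be a single well, and consider an FLRW solution with $H,D,G>0$ initially. Let $[0,T)$ be its maximal interval of hyperbolicity. Then $H$ stays positive, $H,\phi,u,\rho$ stay bounded, and exactly one of the following holds:*

1. *$T<\infty$, and $\min(D,G)\to0$ as $t\to T$.*
2. *$T=\infty$, and $(H,\phi,u,\dot u,\rho)\to(H_*,\phi_*,0,0,0)$.*

*The second alternative holds for every expanding initial state with*

$$
\epsilon>-\frac12,\qquad \max\{|\delta V'(\psi)|:V(\psi)\le\rho_\phi\}<\frac5{32}.\tag{23}
$$

*Proof.* Equation (15) excludes $H=0$. Put $\Theta=H+\frac12\delta u^3$. Then (15) reads

$$
3\Theta^2=\rho+V+\tfrac12u^2+\tfrac34\delta^2u^6 .
$$

Thus $|\Theta|>\frac12|\delta u^3|$, and $\Theta$ has the sign of $H$. It follows that $L=\Theta-\frac1{12}\delta u^3\ge\frac56\Theta$. By (22), $\Theta\le\frac65L(0)$, which bounds $H,\phi,u$ and $\rho$.

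The equations define a smooth vector field where $D>0$. If $T<\infty$, the orbit must leave every compact subset of $\{D>0,\,G>0\}$, which is the first alternative. If $T=\infty$, Lemma 2 shows that every limit point of $\phi$ is critical. Hence $\phi\to\phi_*$, and (15) and (19) give the other limits.

For the last claim, suppose that $b\le\frac1{12}$ and that the second inequality in (23) holds. Then $D\ge\frac12$ and $V\le\rho_\phi$, so $|\delta V'|<\frac5{32}$. Multiplying (15) by $\delta^2u^2$ gives

$$
r\le3b^2,\qquad q\le\frac{6b^2}{1-6b}\le|b| .
$$

In particular $4-12b-\frac34q>0$. Equations (20) and (21) now imply

$$
DG>1-4b+6b^2-\tfrac5{16}\ge\tfrac{19}{48},
$$

$$
D(1-3b+\delta\dot u)>1-12b+\tfrac{45}2b^2-\tfrac5{32}\ge0 .
$$

Therefore $\dot H\le0$ and $\dot\rho_\phi=-3Hu^2(1-3b+\delta\dot u)\le0$, so the second inequality in (23) persists.

At $b=\frac1{12}$, equation (19) gives $D\,\delta\dot u<-\frac3{16}+\frac5{32}<0$. Since $\delta u>0$ there, $\dot b=H\delta\dot u+\delta u\dot H<0$. Thus $b$ cannot reach $\frac1{12}$ from below, and the region (23) is forward invariant. Along an orbit in it, $D\ge\frac12$ is bounded and $DG>\frac{19}{48}$. This excludes the first alternative. ∎

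We now apply these results to the three potentials of Ref. [4].

#### 1. Model 1: $V=V_0[\cosh(\alpha\phi)-1]^p$, $0<p<1/2$

Here $|V'|$ never vanishes for $\phi\ne0$, and it diverges both at the cusp $\phi=0$ and at infinity. It is therefore bounded away from zero on each half-line. By Lemma 2, no solution can expand forever with $G\ge0$ while avoiding the cusp.

A solution cannot cross the cusp hyperbolically either. The bound on $\Theta$ still controls $H$, $u$ and $\rho$, so (20) gives $DG\to-\infty$ as $\phi\to0$ on the side $\delta\phi<0$.

Moreover, the slope $\lambda=-V'/V$ obeys $|\lambda|=p\alpha|\coth(\alpha\phi/2)|>p\alpha$. The point $D_1$ of Ref. [4], which has $\lambda=0$, thus lies outside the phase space of this potential, even for quintessence. It belongs to $V_0[\cosh(\alpha\phi)+1]^p$, which has the same autonomous equations and is a single well.

#### 2. Model 2: $V=V_0\cosh(\beta\phi)$

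For $V_0>0$ and $\beta\neq0$ this is a single well, with $m^2=3\beta^2H_*^2$. Condition (23) becomes

$$
\epsilon>-\frac12,\qquad |\delta\beta|\sqrt{\rho_\phi^2-V_0^2}<\frac5{32}.\tag{24}
$$

The first alternative of Theorem 2 also occurs for every $\delta\neq0$. At a state with $u=0$ and $\delta V'=-\frac12$, equations (19) and (20) give $D=1$, $G=0$ and $\dot G=-2H<0$. The orbit through this state is hyperbolic just before reaching it.

#### 3. Model 3: $V=V_0\phi$

Since $V'$ is a nonzero constant, Lemma 2 excludes every eternally expanding solution with $G\ge0$.

### B. The de Sitter point of the full system

We return to (13), with no symmetry imposed. For a single well, it has the stationary point

$$
w_*:\qquad k_{ij}=H_*\delta_{ij},\quad \phi=\phi_*,\quad\text{all other independent components zero}.
$$

The frame components $e_i^\mu$ vanish there, as they do in the limit of infinite expansion. The acoustic metric equals ${\rm diag}(-1,1,1,1)$, so $w_*\in\mathcal O$. Every spatial derivative in (13) is multiplied by some $e_i^k$, and hence

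$$
M^k(w_*)=0 .\tag{25}
$$

The linearization is therefore a constant matrix, $\mathsf J=f'(w_*)$. To compute it we drop the terms containing a derivative $e_i$, which are quadratic. With $\varphi=\phi-\phi_*$, the linear part of $F$ is

$$
-\pi_{00}+\pi_{ii}-3H_*v_0-m^2\varphi .
$$

The only nonzero commutator coefficients at $w_*$ are $C_{i0}{}^j=-C_{0i}{}^j=H_*\delta_i^j$. The connection terms on the left of (7) contribute $3H_*E$ and $3H_*B$. The linear part of its source involves only $\rho$ and disappears under the trace-free projection. Equations (8)–(10) and (12) then give Table I.

**Table I.** Linearization at $w_*$, with $\hat k_{ij}=k_{ij}-H_*\delta_{ij}$.

| Variable | Time derivative | Eigenvalues |
|---|---|---|
| $e_i^\mu$ | $-H_*e_i^\mu$ | $-H_*$ |
| $\rho$ | $-3H_*\rho$ | $-3H_*$ |
| $\pi_{jc}$ | $-H_*\pi_{jc}$ | $-H_*$ |
| $(\varphi,v_0)$ | $(v_0,\ -3H_*v_0-m^2\varphi+\pi_{ii})$ | $\frac12\left(-3H_*\pm\sqrt{9H_*^2-4m^2}\right)$ |
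| $v_i$ | $-H_*v_i+\pi_{i0}$ | $-H_*$ |
| $\pi_{00}$ | $-3H_*\pi_{00}-m^2v_0-2H_*\pi_{ii}$ | $-3H_*$ |
| $\pi_{0i}$ | $-H_*\pi_{0i}-m^2v_i-4H_*\pi_{i0}$ | $-H_*$ |
| $(E,B)$ | $-3H_*(E,B)$ | $-3H_*$ |
| $\hat k_{ij}$ | $-2H_*\hat k_{ij}-E_{ij}-\frac16\rho\,\delta_{ij}$ | $-2H_*$ |
| $\omega_{ijl}$ | $-H_*\omega_{ijl}+W_{jl0i}$ | $-H_*$ |

Each row involves only its own variables and those above it, so the last column is the full spectrum. It is independent of $\delta$, and its largest real part is $-\mu_*$, where

$$
\mu_*=\min\left\{H_*,\ \tfrac12{\rm Re}\left(3H_*-\sqrt{9H_*^2-4m^2}\right)\right\}>0 .
$$

### C. Nonlinear stability

For a partial differential equation, negative eigenvalues do not suffice, because the nonlinear terms contain derivatives. We control these by interpolation.

**Lemma 3.** *Let $0<\mu<\mu_*$. There are an integer $s$ and constants $\eta_0,K>0$ with the following property. If $w(0)$ is smooth and $\|w(0)-w_*\|_{H^s}\le\eta\le\eta_0$, then the solution of (13) is global, remains in $\mathcal O$, and satisfies*

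$$
\|w(t)-w_*\|_{H^3}\le2K\eta\,e^{-\mu t}.\tag{26}
$$

*Proof.* Put $z=w-w_*$. Choose $\mu'\in(\mu,\mu_*)$ and $K\ge1$ with $\|e^{t\mathsf J}\|\le Ke^{-\mu't}$. By (25),

$$
\partial_tz=\mathsf Jz+\mathcal N,\qquad \|\mathcal N\|_{H^3}\le C\|z\|_{H^3}\|z\|_{H^4},
$$

as long as $\|z\|_{H^3}$ is small.

Define $\mathcal E_s^2=\sum_{|\gamma|\le s}\int(\partial^\gamma z)^TA^0(w)\,\partial^\gamma z$. Integration by parts and the Moser product and commutator inequalities [22] give

$$
\frac{d\mathcal E_s}{dt}\le\left(\kappa+C_s\|z\|_{C^1}\right)\mathcal E_s .
$$

Here $\kappa>0$ bounds the norm of $\mathsf J$ in the inner products $A^0(w)$ near $w_*$. It does not depend on $s$, because $\mathsf J$ commutes with $\partial^\gamma$. Fix $s\ge4+\kappa/\mu$.

Assume (26) on $[0,T]$. Since $H^3\subset C^1$, Grönwall's inequality gives $\|z\|_{H^s}\le C\eta e^{\kappa t}$. Interpolation with $\theta=1/(s-3)$ yields

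$$
\|z\|_{H^4}\le C\|z\|_{H^3}^{1-\theta}\|z\|_{H^s}^{\theta}\le C\eta\,e^{[\theta\kappa-(1-\theta)\mu]t}\le C\eta .
$$

Duhamel's formula now gives

$$
\|z(t)\|_{H^3}\le K\eta e^{-\mu't}+C\eta^2\int_0^te^{-\mu'(t-t')}e^{-\mu t'}dt'\le(K+C'\eta)\,\eta\,e^{-\mu t},
$$

with $C'$ independent of $T$. For $C'\eta_0<K$ this strictly improves (26). Continuity and the continuation criterion complete the proof. ∎

We can now state the main result.

**Theorem 3.** *Let $V$ be a single well and $\delta\ne0$. Take any flat FLRW solution on $[0,\infty)\times\mathbb T^3$ with $H,D,G>0$, for example any expanding solution starting in (23). Let $0<\mu<\mu_*$.*

*There are $s$ and $\eta_1>0$ such that all admissible data within $\eta_1$ of the FLRW data in $H^{s+2}$ yield a smooth solution of (1)–(3) for all $t\ge0$. This solution is future causally geodesically complete. In the comoving frame, uniformly in space,*

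$$
|\phi-\phi_*|+|v_a|+|\Phi_{ab}|+\rho+|k_{ij}-H_*\delta_{ij}|
+\left|R_{abcd}-H_*^2(g_{ac}g_{bd}-g_{ad}g_{bc})\right|\le Ce^{-\mu t}.
$$

*Proof.* The background defines a spatially constant solution $\bar w(t)$ of (13) with values in $\mathcal O$. Its only nonzero components are $e_i^k=a^{-1}\delta_i^k$, where $a$ is the scale factor, $k_{ij}=H\delta_{ij}$, $\rho$, $\phi$, $v_0=u$ and $\pi_{00}=\dot u$. By Theorem 2, $\bar w(t)\to w_*$.

Take $s$ and $\eta_0$ from Lemma 3, and choose $T$ with $\|\bar w(T)-w_*\|_{H^s}<\eta_0/2$. For small $\eta_1$, continuous dependence gives a perturbed solution on $[0,T]$ with $\|w(T)-w_*\|_{H^s}<\eta_0$. Lemma 3 continues it for all time, and Theorem 1 shows that it solves (1)–(3). The displayed quantities are controlled by smooth functions of $w$ that vanish at $w_*$, so the decay follows from (26).

By reducing $\eta_0$ and $\eta_1$, we may assume that the symmetric part of $k_{ij}$ is positive definite everywhere. Let $X=X^ae_a$ be the tangent of a future directed causal geodesic with affine parameter $\ell$. Then

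$$
\frac{dX^0}{d\ell}=-k_{ij}X^iX^j\le0,\qquad 0<\frac{dt}{d\ell}=X^a\xi_a\le2X^0 .
$$

On any bounded interval of $\ell$, the geodesic and its tangent therefore stay in a compact set. Hence the geodesic is future complete. ∎

## IV. Cosmological implications and discussion

For the cosh potential, Theorems 2 and 3 reverse the conclusion of Ref. [4]. The attractor was missed there because the variables $x=u/(\sqrt6H)$, $y=\sqrt{V/3}/H$, $\epsilon$ and $\lambda$ are singular at it. The equation for $\epsilon$ contains $\epsilon\lambda/x$, which is undefined at $(x,y,\epsilon,\lambda)=(0,1,0,0)$. Along solutions, however, $\epsilon/x=-6\sqrt6\,\delta H^2$ has a finite limit.

For this potential the $(\varphi,v_0)$ eigenvalues in Table I are $\frac12H_*(-3\pm\sqrt{9-12\beta^2})$, as for the quintessence point $E_1$ of Ref. [4]. The Galileon coupling changes the basin of attraction but leaves these rates unchanged.

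The basin (24) imposes no upper bound on $\rho$ or on $\epsilon$. It contains matter dominated states in which the cubic term exceeds the canonical kinetic term by an arbitrarily large factor. Theorem 3 covers these histories because Theorem 1 needs no weak coupling assumption. Since $k_{ij}\to H_*\delta_{ij}$, both the shear and the vorticity of the dust decay.

The Lyapunov function also constrains phantom behaviour. For any positive potential, $H\le2\Theta\le\frac{12}5L(0)$ as long as $G\ge0$. A big rip such as that of Ref. [6] must therefore involve a gradient instability.

The stability theorem concerns small perturbations on a torus. The allowed size $\eta_1$ depends on the background, and we have not optimized the regularity $s$. The final acceleration comes from the minimum of the potential, so the results do not address self-accelerating Galileons or observational constraints.

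## V. Conclusion

The LMG model needs no higher order Galileon interaction to accelerate stably. For every single-well potential, including $V_0\cosh(\beta\phi)$, each expanding FLRW solution that remains hyperbolic converges to de Sitter space. Each such solution is nonlinearly stable against small inhomogeneous perturbations of the metric, the scalar field and the dust. The generalized cosh and linear potentials admit no regular FLRW solution that expands forever while remaining gradient-stable.
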